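# The mod p homology of the space of commuting pairs of unitary matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mod $p$ Poincaré polynomial of $\mathrm{Hom}(\mathbb Z^2,U(m))$ for every prime $p$ and every $m$. We also answer a question of Adem, Gómez and Gritschacher: their splitting of $\mathrm{Hom}(\mathbb Z^n,U(m))$ holds in integral homology if and only if $n\le2$ or $m=1$. As by-products we obtain the mod $p$ Borel–Moore homology of the nilpotent cone of $\mathfrak{gl}_m$, and we prove a conjecture of Pevzner in modular invariant theory.

## 1. Introduction

### Known results

Baird, Jeffrey and Selick [BJS], and independently Crabb [Cr], computed the integral homology of $\mathrm{Hom}(\mathbb Z^n,SU(2))$. In arbitrary rank, the best previous results are the following.

* The Betti numbers of $\mathrm{Hom}(\mathbb Z^n,U(m))$ are known in characteristic $0$ and in characteristic $p>m$ (Baird [Ba], Ramras–Stafa [RS]).
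* For $n\ge2$, there is $p$-torsion exactly when $p\le m$. Kishimoto and Takeda [KT] proved this for $SU(m)$. Gritschacher and Hone [GH] determined the torsion primes for all compact groups. These results do not determine how much torsion there is.
* Gritschacher [Gr] computed the *equivariant* integral cohomology for $n=2$, which is torsion free. He proposed studying the non-equivariant torsion through the Eilenberg–Moore spectral sequence.
* Adem, Gómez and Gritschacher [AGG] proved a stable splitting after inverting $m!$, and showed that it fails at $p$ for $m=p$ and $n\geq 2$.

To state the last result, let $C_j(\mathfrak u_d)$ be the space of commuting $j$-tuples in the Lie algebra $\mathfrak u_d$. Let $\lambda=(\lambda_I)_{I\subset\{1,\dots,n\}}$ be a family of non-negative integers with sum $m$. Put $U(\lambda)=\prod_I U(\lambda_I)$, $|\lambda|=\sum_I|I|\lambda_I$ and
$$\Theta_\lambda=U(m)_+\wedge_{U(\lambda)}\bigwedge_I C_{|I|}(\mathfrak u_{\lambda_I})^+,$$
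where the superscript $+$ denotes one-point compactification. These are the stable summands.

The authors of [AGG] note that the homology of $\mathrm{Hom}(\mathbb Z^n,U(m))$ is unknown. Their Question C asks whether
$$H_*(\mathrm{Hom}(\mathbb Z^n,U(m));\mathbb Z)\cong\bigoplus_\lambda\widetilde H_*(\Theta_\lambda;\mathbb Z).\tag{1}$$
They report preliminary evidence for $n=2$ and $m=2,3$.

### New results

Fix a prime $p$. Write ${n\brack a}_z$ for the Gaussian binomial coefficient, which is zero unless $0\le a\le n$. For a sequence $(a_i)$, always indexed by $i$, put
$$\nabla_s(a_i)=\sum_{i=0}^s(-1)^iz^{p\binom i2}{s\brack i}_{z^p}a_i .$$
Put also
$$L_{m,j}=\prod_{m-pj<l\le m,\ p\nmid l}(1+uz^l).$$
Define $B_{m,d}(u,z)$ for $0\le d\le m$ by $B_{0,0}=1$ and, for $m=pq+r>0$ with $0\le r<p$, by
$$B_{m,d}=\sum_{j+s+\sigma=q}{s+\sigma\brack s}_{z^p}\,\nabla_\sigma\!\left({r+p(\sigma-i)\brack m-d}_z\right)\frac{\nabla_s(L_{m,j+i})}{(-u)^s}\;B_{q,j}(u,z^p).\tag{2}$$
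The recursion has one step for each base $p$ digit of $m$. We will see that each summand is a polynomial with non-negative coefficients.

**Theorem A.** *For every $m$ and $p$,*
$$\sum_i\dim H_i(\mathrm{Hom}(\mathbb Z^2,U(m));\mathbb F_p)\,t^i=\sum_{a+b+c+d=m}t^{b^2+c^2+2d}{m-d\brack a}_{t^2}{b+c\brack b}_{t^2}B_{m,d}(t^{-1},t^2).$$
*If $m=\sum r_ip^i$ in base $p$, the total dimension is $\prod_i\tau_i^{r_i}$, where*
$$\tau_0=4,\qquad\tau_{i+1}=\tau_i^p+(2^p-2)\,2^{p^{i+1}-p}.$$

For $p=2$ and $m=1,\dots,5$ the totals are $4,18,72,332,1328$. The rational total is $4^m$.

Together with the rational Betti numbers, Theorem A gives the number of cyclic $p$-primary summands of every integral homology group. We do not determine the orders of these summands. By [PS], the theorem also holds for $GL_m(\mathbb C)$.

**Theorem B.** *Let $m,n\ge1$. An isomorphism (1) exists if and only if $n\le2$ or $m=1$.*

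**Theorem C.**

1. *The nilpotent cone $\mathcal N_m\subset\mathfrak{gl}_m(\mathbb C)$ satisfies*
$$\sum_i\dim H^{BM}_{2m^2-i}(\mathcal N_m;\mathbb F_p)\,t^i=t^{2m}B_{m,m}(t^{-1},t^2).$$
2. *Regard the cofixed space $\mathbb Z_{(p)}[x_1,\dots,x_m]_{\Sigma_m}$ as a module over the symmetric polynomials. Its graded Betti number $\beta_{i,\nu}$ is the coefficient of $u^iz^\nu$ in $B_{m,m}$.*
3. *For each $i$, the degree shifts in the $i$-th term of its minimal free resolution, taken modulo $p$ and with multiplicity, depend only on $\lfloor m/p\rfloor$.*

Part 3 is Conjecture 1.2 of Pevzner [Pe], who determined the module for $m<2p$. The paper [Syz] obtains the Betti numbers of the related characteristic $p$ transfer ideal when $\lfloor m/p\rfloor=2$.

### Method

The idea of [BJS] is to diagonalise, to cut the space along the locus where the conjugation map $G/T\times_WT^n\to\mathrm{Hom}(\mathbb Z^n,G)$ degenerates, and to express the pieces through Thom spaces. In §3 the degeneration locus supplies the counterexample to (1). In §4 we carry out the Thom space decomposition in every rank, and compute how the pieces are attached in equivariant cohomology.

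This bounds the Betti numbers from above by a syzygy problem, which we treat in §5. In §6 we prove a matching lower bound by alternating Smith theory with a homotopy equivalence that creates a new $\mathbb Z/p$-symmetry. Smith theory for conjugation was used in [GH]. We twist conjugation by a rotation of the eigenvalues, in the spirit of [RW].

Throughout, $k=\mathbb F_p$ and $\mathcal H_m=\mathrm{Hom}(\mathbb Z^2,U(m))$. Inequalities between polynomials are coefficientwise.

## 2. The integral splitting for pairs

We replace $\mathcal H_m$ by a complex manifold. Poincaré duality then provides an analogue of the transfer that splits the homology of symmetric products.

Let $E=\mathbb C/\mathbb Z[i]=(\mathbb R/\mathbb Z)^2$. Taking joint eigenspaces identifies a point of $\mathcal H_m$ with an orthogonal decomposition $\mathbb C^m=\bigoplus_{z\in E}V_z$. Let $Q=Q_m$ be the set of arbitrary direct sum decompositions $\mathbb C^m=\bigoplus_{z\in E}V_z$, together with a nilpotent operator preserving each $V_z$. This is the space of framed torsion sheaves on $E$. Recording dimensions gives a map $\chi:Q\to\mathrm{Sym}^mE$.

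Call $O=\prod_j\mathrm{Sym}^{m_j}D_j$ *basic* if the $D_j$ are disjoint small round open discs. Lift the discs to $\mathbb C$. Jordan decomposition identifies $\chi^{-1}(O)$ with the open set of matrices having $m_j$ eigenvalues in the lift of $D_j$.

Two such charts differ locally by adding a $\mathbb Z[i]$-combination of spectral projections, which is biholomorphic. So $Q$ is a complex manifold of dimension $m^2$. It is Hausdorff because the charts are preimages of open sets under $\chi$. In each chart, $\mathcal H_m$ consists of the normal matrices.

Fix $\lambda$ and order the four subsets $I\subset\{1,2\}$. Let $\widetilde Q$ consist of the points of $Q$ together with an invariant flag whose successive quotients have dimensions $\lambda_I$. In a chart, $\widetilde Q$ is open in $GL_m\times_P\mathfrak p$, where $P$ is the corresponding parabolic subgroup. Thus $\widetilde Q$ is a complex manifold of dimension $m^2$, and the projection $\rho:\widetilde Q\to Q$ is proper.

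The quotients of the flag give a map $\widetilde Q\to\prod_I\mathrm{Sym}^{\lambda_I}E$. The manifold $\widetilde Q$ contains
$$\widetilde{\mathcal H}=U(m)\times_{U(\lambda)}\prod_I\mathcal H_{\lambda_I}.$$

**Lemma 2.1.** *The inclusion $\mathcal H_m\subset Q$ is a weak equivalence over every open subset of $\mathrm{Sym}^mE$. The same holds for $\widetilde{\mathcal H}\subset\widetilde Q$ over open subsets of $\prod_I\mathrm{Sym}^{\lambda_I}E$.*

*Proof.* Over a basic set, move a matrix linearly to $\sum c_jP_j$, where the $c_j$ are the centres of the discs and the $P_j$ are the spectral projections. This deformation retracts the inclusion onto the homotopy equivalence
$$U(m)/\textstyle\prod U(m_j)\subset GL_m/\prod GL_{m_j}.$$
Basic sets form a basis. A map that is a weak equivalence over each member of a basis-like open cover is a weak equivalence [Mc, Theorem 6]. This proves the first claim.

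For the second, conjugate by a one-parameter subgroup to scale the off-diagonal blocks to zero. This deformation retracts $\widetilde Q$ onto $U(m)\times_{U(\lambda)}\prod Q_{\lambda_I}$ over the base. Now apply the same argument to products of basic sets. ∎

**Proof of (1) for $n=2$.** Let
$$E_I=\{z\in E: z_j=0\iff j\in I\}.$$
Let $Q_\lambda\subset Q$ be the locus with exactly $\lambda_I$ eigenvalues in $E_I$ for each $I$. The union $Q_{\ge\nu}$ of the $Q_\lambda$ with $|\lambda|\ge\nu$ is closed. Moreover $Q_{\ge\nu}\setminus Q_{\ge\nu+1}$ is the topological disjoint union of the $Q_\lambda$ with $|\lambda|=\nu$.

Fix $\lambda$ with $|\lambda|=\nu$. Let $\Gamma\subset\widetilde Q$ be the closed subset on which, for every $I$, the eigenvalues of the $I$-th quotient satisfy $z_j=0$ for $j\in I$. Let $\widetilde Q^\circ$ be the open subset on which they satisfy $z_j\ne0$ for $j\notin I$. Put $\Gamma^\circ=\Gamma\cap\widetilde Q^\circ$. Then
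$$\rho(\Gamma)\subset Q_{\ge\nu},\qquad\rho(\Gamma\setminus\Gamma^\circ)\subset Q_{\ge\nu+1}.$$
Since the $E_I$ are disjoint, $\rho:\Gamma^\circ\to Q_\lambda$ is bijective. It is proper, so it is a homeomorphism.

Let
$$\mathcal H'=U(m)\times_{U(\lambda)}\prod_I\mathrm{Hom}(\mathbb Z^I,U(\lambda_I)),$$
and let $\Gamma'\cong U(m)/U(\lambda)$ be the locus of trivial homomorphisms. The exponential map, excision and radial scaling give
$$H^*(\mathcal H',\mathcal H'\setminus\Gamma')\cong\widetilde H^*(\Theta_\lambda).$$

In the $I$-th block, forget the matrices with index $j\notin I$. This defines a map of pairs
$$(\widetilde{\mathcal H},\widetilde{\mathcal H}\setminus\Gamma)\to(\mathcal H',\mathcal H'\setminus\Gamma').$$
Its restriction to $\widetilde{\mathcal H}\cap\widetilde Q^\circ$ is a homotopy equivalence of pairs. Indeed, on this subset the forgotten unitary matrices do not have eigenvalue $1$, and functional calculus contracts them to $-1$.

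Lemma 2.1 and Poincaré duality in $\widetilde Q$ now give maps
$$\widetilde H^i(\Theta_\lambda)\to H^{BM}_{2m^2-i}(\Gamma)\to H^{BM}_{2m^2-i}(\Gamma^\circ)\cong H^{BM}_{2m^2-i}(Q_\lambda)\tag{3}$$
whose composite is an isomorphism, with any coefficients. Proper pushforward commutes with restriction to open sets. Hence the first map of (3), followed by $\rho_*$, yields a section of
$$H^{BM}_*(Q_{\ge\nu})\to\bigoplus_{|\lambda|=\nu}H^{BM}_*(Q_\lambda).$$
All the long exact sequences of the filtration therefore split, and
$$H^i(\mathcal H_m;\mathbb Z)\cong H^{BM}_{2m^2-i}(Q;\mathbb Z)\cong\bigoplus_\lambda\widetilde H^i(\Theta_\lambda;\mathbb Z).$$
The spaces in (1) are finite complexes, so (1) follows by universal coefficients. ∎

## 3. Failure for triples

For $n=1$, (1) follows from Miller's splitting [Mi]. For $m=1$ it is the Künneth formula. It remains to disprove (1) when $n\ge3$ and $m\ge2$. In this section homology has coefficients in $\mathbb F_2$.

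Let $F^\nu\subset\mathrm{Hom}(\mathbb Z^n,U(m))$ consist of the tuples having in total at most $\nu$ eigenvalues different from $1$. By [AGG, §3], $(F^\nu,F^{\nu-1})$ is a finite CW pair with quotient $\bigvee_{|\lambda|=\nu}\Theta_\lambda$. If (1) held, a dimension count would force all connecting homomorphisms to vanish. Then $H_*(F^3)$ would inject into the homology of the whole space. We exhibit a non-zero element of the kernel.

Let $\mathbb T=(S^1)^3$, with coordinate subtori $\mathbb T_I$. Let $M$ be the quotient of $\mathbb{CP}^1\times\mathbb T\times\mathbb T$ by the free involution $(\ell,s,s')\mapsto(\ell^\perp,s',s)$. The conjugation map
$$\phi:M\to\mathrm{Hom}(\mathbb Z^3,U(2))\subset\mathrm{Hom}(\mathbb Z^n,U(m))$$
lets the triple act by $s$ on $\ell$ and by $s'$ on $\ell^\perp$. It degenerates on the diagonal $D=\mathbb{RP}^2\times\mathbb T$, where it factors through $\mathbb T$. So $\phi_*[D]=0$.

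We claim that $[D]=\gamma$ in $H_5(M)$, where
$$\gamma=\sum_{1\in I\subset\{1,2,3\}}[\mathbb{CP}^1\times\mathbb T_I\times\mathbb T_{I^c}].$$

The cellular chain complex of $M$ is $C_*(S^2)\otimes_{\mathbb F_2[\mathbb Z/2]}H_*(\mathbb T)^{\otimes2}$. An unordered pair $I\ne I'$ contributes a shifted copy of $H_*(S^2)$ to the homology. The transfer to the double cover is injective on the sum of these contributions.

A pair $I=I'$ contributes $H_*(\mathbb{RP}^2)$ shifted by $2|I|$. In degree $5$ this gives the classes
$$\kappa_I=[S^1\times_{\mathbb Z/2}(\mathbb T_I\times\mathbb T_I)],\qquad|I|=2,$$
which have zero transfer.

Both $[D]$ and $\gamma$ have transfer $\sum_I[\mathbb{CP}^1\times\mathbb T_I\times\mathbb T_{I^c}]$, summed over all $I$. Hence $[D]=\gamma+\sum c_I\kappa_I$. For $|I|=2$, the projection $\mathbb T\to\mathbb T_I$ induces a self-map of $M$ that fixes $\kappa_I$. It sends all the other cycles in this equation into subspaces of dimension at most $4$. So $c_I=0$, and the claim follows.

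The four cycles in $\gamma$ map into $F^3$. Their sum therefore defines a class in $H_5(F^3)$ that dies in the whole space. Project this class to the wedge summand of $F^3/F^2$ with $\lambda_{\{1,2,3\}}=1$ and $\lambda_\emptyset=m-1$. This summand is $\mathbb{CP}^{m-1}_+\wedge S^3$. The term $I=\{1,2,3\}$ maps to $[\mathbb{CP}^1]\wedge[S^3]\ne0$, and the other three map to the base point. So the class is non-zero.

This completes the proof of Theorem B. ∎

## 4. Normal matrices and Thom spaces

Identify $C_2(\mathfrak u_d)$ with the space $N_d$ of normal $d\times d$ matrices. Put
$$Z_{m,d}=\{(U,X):U\subset\mathbb C^m,\ \dim U=d,\ X\text{ a normal operator on }U\}.$$
Let $A_n=k[e_1,\dots,e_n]$ be the ring of symmetric polynomials in $x_1,\dots,x_n$, with $\deg x_j=1$. After doubling degrees, it is $H^*(BU(n);k)$.

The ring $A_n\otimes A_{n'}$ is free over $A_{n+n'}$, of graded rank ${n+n'\brack n}_z$. If $M$ and $M'$ are modules over $A_n$ and $A_{n'}$, write $M*M'$ for $M\otimes_kM'$ regarded as an $A_{n+n'}$-module. Define the $A_d$-module
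$$S_d=k[x_1,\dots,x_d]_{\Sigma_d}=\mathrm{Sym}^d_k(k[x]).$$

**Proposition 4.1.** *As an $A_d$-module, the equivariant compactly supported cohomology $H^*_{c,U(d)}(N_d;k)$ is $S_d$, with degree $\nu$ placed in cohomological degree $2d+2\nu$.*

*Proof.* We work over $\mathbb Z$. For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of $d$, let $N_\alpha$ be the set of $X$ whose Hermitian part has eigenvalue multiplicities $\alpha$, in increasing order of the eigenvalues. Then
$$N_\alpha\cong U(d)\times_{U(\alpha)}(\mathbb R^\ell\times\mathfrak u(\alpha)).$$
Filtering by $\ell$ gives a spectral sequence of $H^*(BU(d))$-modules with $E_1=\bigoplus_\alpha H^*_{c,U(d)}(N_\alpha)$. The $\alpha$-summand is free over $\mathbb Z[x_1,\dots,x_d]^{\Sigma_\alpha}$ on a Thom class.

Restrict to the maximal torus and to the diagonal matrices $\mathbb C^d$. The set $N_\alpha\cap\mathbb C^d$ is a disjoint union of cells of dimension $\ell+d$, permuted transitively by $\Sigma_d$. Call the cell with weakly increasing real parts *standard*.

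On the standard cell, the Thom class restricts to the orientation class times the Euler class of $\mathfrak u(\alpha)/\mathfrak t$. Up to sign, this Euler class is the product of the Vandermonde determinants of the blocks. So restriction identifies the $\alpha$-summand with the $\Sigma_\alpha$-antisymmetric polynomials, that is, with
$$\Lambda^{\alpha_1}V\otimes\dots\otimes\Lambda^{\alpha_\ell}V,\qquad V=\mathbb Z[x].$$

The codimension one faces of a standard cell are the standard cells obtained by merging two adjacent blocks. By naturality, $(E_1,d_1)$ is therefore the complex
$$\Lambda^dV\to\bigoplus_{a+b=d,\ a,b>0}\Lambda^aV\otimes\Lambda^bV\to\dots\to V^{\otimes d},$$
whose differentials are alternating sums of inclusions. This is the weight $d$ part of the cobar complex of the exterior coalgebra. By Koszul duality [Pr], it is exact except at the right end, where its cohomology is $\mathrm{Sym}^dV$. The corresponding cells have dimension $2d$. Since $\mathrm{Sym}^dV$ is free abelian, we may reduce modulo $p$. ∎

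Since $Z_{m,d}=U(m)\times_{U(m-d)\times U(d)}N_d$, its equivariant compactly supported cohomology is $A_{m-d}*S_d$, with the same shift. Put
$$T_{m,d}(u,z)=\sum_{i,\nu}\dim\mathrm{Tor}_i^{A_m}(A_{m-d}*S_d,k)_\nu\,u^iz^\nu.$$
The Eilenberg–Moore spectral sequence of the Borel construction on $Z_{m,d}^+$ gives
$$\sum_i\dim H^i_c(Z_{m,d};k)\,t^i\le t^{2d}\,T_{m,d}(t^{-1},t^2).\tag{4}$$

## 5. The upper bound

**Proposition 5.1.** *$T_{m,d}\le B_{m,d}$.*

### 5.1 The Frobenius filtration

View $A_n$ as the coordinate ring of the space of monic polynomials
$$f=x^n+e_1x^{n-1}+\dots+e_n=\prod_j(x+x_j).$$
The inclusion $A_{n+n'}\subset A_n\otimes A_{n'}$ corresponds to multiplication of polynomials.

Put $y=x^p$. Let $R_q$ be the coordinate ring of the space of monic polynomials of degree $q$ in $y$. It is a quotient of $A_{pq}$, and it is isomorphic to $A_q$ with degrees multiplied by $p$. Thus an $A_q$-module $N$ defines an $R_q$-module, and hence an $A_{pq}$-module, which we denote by $N^{(1)}$. We also use $*$ for modules over the rings $R_q$.

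Let $\mathfrak a\subset\mathrm{Sym}(k[x])=\bigoplus_dS_d$ be the ideal generated by the $p$-th powers of the elements of $S_1$. Write the quotient as $\bigoplus_d\bar S_d$.

**Lemma 5.2.** *The $A_d$-module $S_d$ has a filtration with quotients $\bar S_{d-pj}*S_j^{(1)}$, for $0\le pj\le d$.*

*Proof.* Multiplication $S_a*S_b\to S_{a+b}$ is $A_{a+b}$-linear. The map
$$R_1=k[e_p]\to S_p,\qquad e_p^i\mapsto[(x_1\cdots x_p)^i],$$
is $A_p$-linear. Indeed, for $0<l<p$, the polynomial $e_l(x_1\cdots x_p)^i$ is a sum of $\binom pl$ monomials in one orbit, so it vanishes in $S_p$.

Hence $\mathfrak a^j\cap S_d$, which is the image of $S_{d-pj}*R_1^{*j}$, is a submodule. The $p$-th powers of a basis of $S_1$ form a regular sequence. So $\mathfrak a^j/\mathfrak a^{j+1}=\bar S\otimes\mathrm{Sym}^jR_1$, with the stated module structure. ∎

### 5.2 Comodules

Multiplication of polynomials makes $R=\bigoplus R_q$ a coalgebra. Its graded dual $R^\vee$ is the polynomial algebra on $R_1^\vee$.

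A *comodule* is a sequence $(M_q)_{q\ge0}$ of graded vector spaces, bounded below and of finite type, with coassociative counital maps $M_q\to R_i\otimes M_{q-i}$.

Put $\Lambda^i=\Lambda_k^iR_1$. By antisymmetrisation, this is a free $R_i$-module on one generator of degree $p\binom i2$. The dual of the Koszul complex computing $\mathrm{Tor}^{R^\vee}(k,M^\vee)$ is
$$M_q\to\Lambda^1\otimes M_{q-1}\to\dots\to\Lambda^q\otimes M_0.\tag{5}$$
Let $\mathrm{Prim}(M)_q$ be the kernel of the first map.

Call $M$ *cofree* if (5) has no higher cohomology for any $q$. Equivalently, $M^\vee$ is free. Cofree comodules are closed under retracts and extensions, and $\mathrm{Prim}$ is exact on short exact sequences of them.

If $M$ is cofree, filter $M^\vee$ by the submodules generated by the $M_\tau^\vee$ with $\tau<\sigma$. Dually we obtain subcomodules
$$F^\sigma M_q=\bigcap_{\tau<\sigma}\ker(M_q\to R_{q-\tau}\otimes M_\tau),$$
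and the coaction induces isomorphisms
$$F^\sigma M_q/F^{\sigma+1}M_q\cong R_{q-\sigma}\otimes\mathrm{Prim}(M)_\sigma.\tag{6}$$

Fix $0\le r<p$, and in §§5.2–5.4 write $n=r+pq$. A comodule is *$R$-linear* if each $M_q$ is an $R_q$-module and the maps $M_q\to R_i*M_{q-i}$ are $R_q$-linear. It is *$A$-linear* if the same holds with $A_n$ in place of $R_q$. In either case (5) and (6) respect the module structures.

The basic example is $A^{[r]}=(A_{r+pq})_q$, with coaction given by $(g,f)\mapsto gf$. The dual of $\bigoplus_d A_d$ is a polynomial ring $k[v_0,v_1,\dots]$, whose monomials are dual to the monomial symmetric functions $m_\mu$.

The map $A_p\to R_1$ sets all the $x_j$ equal, so it kills $m_\mu$ unless all entries of $\mu$ agree. Thus $R^\vee$ acts as the subring $k[v_0^p,v_1^p,\dots]$. It follows that $A^{[r]}$ is cofree. Its primitives are spanned by those $m_\mu$ in which every entry, including $0$, occurs fewer than $p$ times.

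The $A_n$-linear map $S_n\to A_n$ that sums over $\Sigma_n$ sends $[x^\mu]$ to $|\mathrm{Stab}(\mu)|\,m_\mu$. It therefore induces an isomorphism
$$\bar S_n\cong\mathrm{Prim}(A^{[r]})_q.$$

Now fix $a\ge0$. Let $W_q=A_a*A_{n-a}$, with $W_q=0$ if $n<a$, and let $R$ coact on the second factor. By the above, $W$ is a cofree $A$-linear comodule with
$$\mathrm{Prim}(W)_q=A_a*\bar S_{n-a}.$$

### 5.3 Decomposing W

We split a monic polynomial of degree $n$ according to its exponents modulo $p$ (compare [Syz]):
$$f=x^rf_0+f_+,\qquad f_0=y^q+e_py^{q-1}+\dots+e_{pq}.$$
The coefficients of $f_+$ are $e_+=(e_l)_{l\le n,\ p\nmid l}$. Thus $A_n=R_q[e_+]$. For a monic polynomial $g$ in $y$ we have $(gf)_0=gf_0$ and $(gf)_+=gf_+$.

An $R$-linear comodule $M$ therefore gives an $A$-linear comodule
$$M[e_+]=(A_n\otimes_{R_q}M_q)_q,$$
with the diagonal coaction. This construction is exact. The comodule $M[e_+]$ has an extra grading, by total degree in $e_+$. Its part of degree zero is $M$, which is thus a retract.

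**Lemma 5.3.** *We have $W\cong M[e_+]$ for a cofree $R$-linear comodule $M$ such that $M_q$ is free over $R_q$ of graded rank ${n\brack a}_z$.*

*Proof.* Let $\xi_j=-x_j$, for $1\le j\le a$, be the roots of the first factor of $f$. Consider the standard map (cf. [LT])
$$\Lambda^a_{A_n}(A_n[x]/f)\to A_a*A_{n-a},\qquad h_1\wedge\dots\wedge h_a\mapsto\frac{\det(h_i(\xi_j))}{\det(\xi_j^{\,i-1})}.$$
Up to sign, it takes the monomial basis to the basis of Schur polynomials. So it is an isomorphism, lowering degrees by $\binom a2$. Under it, the coaction is induced by substituting $f=gf'$ and reducing modulo $f'$.

Expand $\theta=x^rf_0/f$ in $1+x^{-1}A_n[[x^{-1}]]$. The map sending $h\in A_n[x]$ to the polynomial part of $\theta h$ is $A_n$-linear, homogeneous and unitriangular. It takes $fh$ to $x^rf_0h$. Hence it induces an isomorphism of $A_n$-modules
$$A_n[x]/f\cong A_n[x]/(x^rf_0).$$
The series $\theta$ is unchanged when $f$ is multiplied by a monic polynomial in $y$. So these isomorphisms commute with the coactions.

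We may therefore take $M_q=\Lambda^a_{R_q}(R_q[x]/(x^rf_0))$, with degrees lowered by $\binom a2$. It has the stated rank. It is cofree because it is a retract of $W$. ∎

For $\sigma\ge0$, define an $A$-linear comodule $O^\sigma$ by
$$O^\sigma_{s+\sigma}=(R_s*R_\sigma)[e_+],$$
with $O^\sigma_q=0$ for $q<\sigma$. This is the coordinate ring of the space of triples $(h,h',f_+)$. Here $h$ and $h'$ are monic in $y$, of degrees $s$ and $\sigma$, and $f_0=hh'$. The coaction comes from $g\cdot(h,h',f_+)=(gh,h',gf_+)$. Put
$$K_{s,\sigma}=\mathrm{Prim}(O^\sigma)_{s+\sigma}.$$

**Lemma 5.4.** *The comodule $O^\sigma$ is cofree. The module $A_a*\bar S_{n-a}$ has a filtration whose quotients are sums of shifted copies of the $K_{s,\sigma}$ with $s+\sigma=q$. The graded multiplicity of $K_{s,\sigma}$ is*
$$c_\sigma=\nabla_\sigma\!\left({r+p(\sigma-i)\brack a}_z\right).$$

*Proof.* Write $f_+=\sum_c x^c\psi_c(y)$, summed over $0\le c<p$ with $c\ne r$. The polynomial $\psi_c$ is arbitrary, with $q+1$ coefficients if $c<r$ and $q$ coefficients if $c>r$.

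Divide each $\psi_c$ by $h$. The action of $g$ fixes $h'$ and the quotients, and it multiplies $h$ and the $p-1$ remainders by $g$. Together, $h$ and the remainders are the components of an arbitrary monic polynomial of degree $ps$ in $x$. So, ignoring internal degrees and shifting the index by $\sigma$, the comodule $O^\sigma$ is a direct sum of copies of $A^{[0]}$. Its complexes (5) thus have no higher cohomology.

For $M$ as in Lemma 5.3, (5) is a finite right resolution of $\mathrm{Prim}(M)_\sigma$ by free $R_\sigma$-modules. So $\mathrm{Prim}(M)_\sigma$ is free. Its graded rank is the Euler characteristic of (5), which is $c_\sigma$.

By (6), $W=M[e_+]$ has a filtration whose $\sigma$-th quotient is a sum of shifted copies of $O^\sigma$, with graded multiplicity $c_\sigma$. This filtration is finite for each $q$, and its quotients are cofree. Now apply $\mathrm{Prim}$. ∎

### 5.4 Koszul homology

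Write $\mathrm{Kos}(e_+;-)$ for the Koszul complex on $e_+$, and $H(e_+;-)$ for its homology. Give its exterior generators $e_+$-degree $1$.

Suppose $f=gf'$, where $g=y^j+g_1y^{j-1}+\dots+g_j$ and $\deg f'=n'$. For $p\nmid l$ we have
$$e_l=e'_l+g_1e'_{l-p}+g_2e'_{l-2p}+\cdots,$$
where $e'_l=0$ for $l>n'$ and for $l<0$. This change of generators is unitriangular. So for an $A_{n'}$-module $K$ and an $R_j$-module $N$,
$$\mathrm{Kos}(e_+;K*N)\cong\mathrm{Kos}(e'_+;K)\otimes N\otimes\Lambda(\epsilon_l:\ n'<l\le n'+pj,\ p\nmid l),\tag{7}$$
with $d\epsilon_l=0$. The last factor has bigraded dimension $L_{n'+pj,j}$, where $u$ records homological degree.

**Lemma 5.5.** *Let $s+\sigma=q$. Then $H(e_+;K_{s,\sigma})$ is a free $R_q$-module of bigraded rank*
$${s+\sigma\brack s}_{z^p}(-u)^{-s}\,\nabla_s(L_{n,i}).$$

*Proof.* Put $K=K_{s,\sigma}$. We first show that $K$ vanishes in $e_+$-degrees less than $s$.

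An element of $K$ vanishes at every point over $\bar k$ where $h$ and all the $\psi_c$ have a common root. Fix $h'$, and fix $h$ with distinct roots $y_1,\dots,y_s$. The linear forms $\psi_c(y_j)$ in the variables $e_+$ are independent. The element lies in each of the $s$ ideals $(\psi_c(y_j))_c$, which involve disjoint sets of variables. So it lies in their product. Such pairs $(h,h')$ are dense, which proves the assertion.

By Lemma 5.4, (5) gives a resolution
$$0\to K\to D^0\to\dots\to D^s\to0,\qquad D^i=\Lambda^i*O^\sigma_{q-i},$$
which preserves $e_+$-degree. Each $e_+$-homogeneous part of $D^i$ is finitely generated and free over $R_q$. Hence the same holds for $K$.

By (7), $H_w(e_+;D^i)$ is concentrated in $e_+$-degree $w$. Moreover $H(e_+;D^i)$ is free over $R_q$, of bigraded rank
$$z^{p\binom i2}{s+\sigma\brack s}_{z^p}{s\brack i}_{z^p}L_{n,i}.\tag{8}$$

Let $C$ be the part of $\mathrm{Kos}(e_+;K)$ of $e_+$-degree $w$. By the first assertion, $C$ is a bounded complex of free $R_q$-modules in homological degrees at most $w-s$. By the double complex $\mathrm{Kos}(e_+;D^\bullet)$, it is quasi-isomorphic to
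$$H_w(e_+;D^0)\to\dots\to H_w(e_+;D^s).$$
This is a complex of free modules in homological degrees $w,\dots,w-s$.

It follows that $C\otimes_{R_q}k$ has homology only in degree $w-s$. So the minimal model of $C$ is a single free module in that degree. Its rank is $\sum_i(-1)^{s-i}\operatorname{rank}H_w(e_+;D^i)$. Multiply by $u^{w-s}$, sum over $w$, and use (8). ∎

### 5.5 Proof of Proposition 5.1

Let $m=pq+r>0$ and $a=m-d$. By Lemmas 5.2 and 5.4, $A_a*S_d$ is filtered by the modules
$$K_{s,\sigma}*S_j^{(1)},\qquad j+s+\sigma=q,$$
with graded multiplicities $c_\sigma$. If $pj>d$, then $a>r+p\sigma$ and $c_\sigma=0$, so including these terms changes nothing.

Compute $\mathrm{Tor}^{A_m}(K_{s,\sigma}*S_j^{(1)},k)$ with the Koszul complex on $e_1,\dots,e_m$, taking homology first with respect to $e_+$. By (7) and Lemma 5.5, the result is a direct sum of shifted copies of the $R_q$-module $R_{q-j}*S_j^{(1)}$. Since $L_{m,j}L_{m-pj,i}=L_{m,j+i}$, the bigraded multiplicity is
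$${s+\sigma\brack s}_{z^p}(-u)^{-s}\,\nabla_s(L_{m,j+i}).$$
The Koszul homology of $R_{q-j}*S_j^{(1)}$ on the remaining variables $e_p,\dots,e_{pq}$ has series $T_{q,j}(u,z^p)$.

The spectral sequences of this double complex and of the filtration now bound $T_{m,d}$ by the right side of (2), with $T_{q,j}$ in place of $B_{q,j}$. All the multiplicities have non-negative coefficients, and $q<m$. Induction from $T_{0,0}=1$ finishes the proof. ∎

### 5.6 The size of the bound

Put
$$\Phi_m(\alpha,\beta)=\sum_dB_{m,d}(1,1)\,\alpha^{m-d}\beta^d.$$
At $u=z=1$, the binomial theorem gives
$$(-u)^{-s}\nabla_s(L_{m,j+i})=2^{(p-1)j}(2^{p-1}-1)^s$$
and
$$\sum_d\nabla_\sigma\!\left({r+p(\sigma-i)\brack m-d}_z\right)\alpha^{m-d}\beta^d=(\alpha+\beta)^r\big((\alpha+\beta)^p-\beta^p\big)^\sigma\beta^{p(j+s)}.$$
Substituting in (2) and summing over $s+\sigma=q-j$, we obtain
$$\Phi_{pq+r}(\alpha,\beta)=(\alpha+\beta)^r\,\Phi_q(\alpha',\beta'),\tag{9}$$
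where
$$\alpha'=(\alpha+\beta)^p+(2^{p-1}-2)\beta^p,\qquad\beta'=2^{p-1}\beta^p.$$

## 6. The lower bound

Write $b(Y)=\dim H_c^*(Y;k)$. Suppose $\mathbb Z/p$ acts linearly on a closed semialgebraic set $Y$. The Smith–Floyd inequality [Fl], applied to $Y^+$, gives
$$b(Y^{\mathbb Z/p})\le b(Y).$$
To iterate it, we enlarge the class of spaces under consideration.

A *system* $P$ is a sequence of closed semialgebraic sets $P(m)\subset M_m(\mathbb C)^N$, with $N$ fixed and $P(0)$ a point, such that:

* $P(m)$ is invariant under simultaneous unitary conjugation;
* a block diagonal tuple lies in $P(m+m')$ if and only if its blocks lie in $P(m)$ and $P(m')$;
* the first matrix $\pi$ of each tuple is an orthogonal projection.

Put
$$Z_P(m)=\{(\omega,X):\omega\in P(m),\ X\text{ normal},\ X=\pi X\pi\}.$$
Let $\alpha$ and $\beta$ be the values of $b$ on the parts of $P(1)$ where $\pi=0$ and $\pi=1$, respectively.

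**Proposition 6.1.** *Every system satisfies $b(Z_P(m))\ge\Phi_m(\alpha,\beta)$.*

*Proof.* We use induction on $m$, for all systems at once. The case $m=0$ is clear. Let $m=pq+r>0$, and let $\zeta$ be a primitive $p$-th root of unity.

**Step 1: fixed points.** Conjugation by $\mathrm{diag}(1,\dots,1,\zeta)$ has fixed set $Z_P(m-1)\times Z_P(1)$, and $b(Z_P(1))=\alpha+\beta$. Hence
$$b(Z_P(m))\ge(\alpha+\beta)^r\,b(Z_P(pq)).$$

Write $\mathbb C^{pq}=\bigoplus_{i\in\mathbb Z/p}\mathbb C^q$, and let $g$ act by $\zeta^i$ on the $i$-th summand. Let $\mathbb Z/p$ act on $Z_P(pq)$ by
$$(\omega,X)\mapsto(g\omega g^{-1},\ \zeta^{-1}gXg^{-1}).$$
The fixed set $Y$ consists of the tuples $(\omega_i,X_i)_{i\in\mathbb Z/p}$ with
$$\omega_i\in P(q),\qquad X_i=\pi_{i+1}X_i\pi_i,\qquad X_{i+1}^*X_{i+1}=X_iX_i^*.\tag{10}$$
Thus $b(Z_P(pq))\ge b(Y)$.

**Step 2: a new system.** Let $P'(q)$ consist of the tuples $(\pi',(\omega_i,X_i,v_i)_{i\in\mathbb Z/p})$ of $q\times q$ matrices such that:

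* (10) holds, and $X_{p-1}\cdots X_0$ is positive semidefinite;
* $\pi'$ is an orthogonal projection, and $v_0=\pi'$;
* $v_i^*v_i=\pi'$, $\pi_iv_i=v_i$ and $X_iv_i=0$ for all $i$.

As $q$ varies, these sets form a system. We compute its two invariants, taking $q=1$.

If $\pi'=1$, then all $\pi_i=1$, all $X_i=0$, and $v_1,\dots,v_{p-1}\in S^1$. This part has $b=2^{p-1}\beta^p=\beta'$.

If $\pi'=0$, then all $v_i=0$, and the numbers $X_i$ have a common modulus. They vanish unless all $\pi_i=1$. When all $\pi_i=1$, they range over the open cone on the torus $(S^1)^{p-1}$, which has $b=2^{p-1}-1$. So this part has
$$b=(\alpha+\beta)^p-\beta^p+(2^{p-1}-1)\beta^p=\alpha'.$$

By (9) and the induction hypothesis, it remains to prove that $b(Y)=b(Z_{P'}(q))$.

**Step 3: configuration spaces.** We use labelled configurations in the style of Segal [Se]. Let $S$ be a compact polyhedron with distinct marked points $0$ and $\infty$. A point of $\overline Y(S)$ consists of:

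* tuples $\omega_0,\dots,\omega_{p-1}\in P(q)$;
* pairwise orthogonal subspaces $U_s\subset\mathbb C^q$ for $s\in S\setminus\{0\}$, with sum $U$;
* partial isometries $w_0,\dots,w_{p-1}$ with initial space $U$ and $\pi_iw_i=w_i$, where $w_0$ is the projection onto $U$.

Call $s$ a *label* if $U_s\ne0$. Give $\overline Y(S)$ the coarsest topology for which the $\omega_i$ and all the matrices
$$w_i\sum_s\varphi(s)\,\mathrm{pr}_{U_s}\tag{11}$$
are continuous, where $\varphi:S\to\mathbb C$ is continuous with $\varphi(0)=0$.

Without the closed conditions involving the $\pi_i$, the space of data $(U_s,w_i)$ is Hausdorff and is a continuous image of $S^q\times U(q)^p$. Hence $\overline Y(S)\to P(q)^p$ is proper. For the same reason, the locus having a label in a given closed subset of $S$ that avoids $0$ is closed. Let $Y(S)$ be the open subset on which $\infty$ is not a label.

A map $S\to S'$ preserving $0$ and $\infty$ induces a map $\overline Y(S)\to\overline Y(S')$. One adds the subspaces whose labels are identified, discards those sent to $0$, and restricts the $w_i$. By (11), this map is continuous, and a homotopy relative to $\{0,\infty\}$ induces a homotopy.

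These maps and homotopies are proper, because they lie over $P(q)^p$. They preserve the closed locus where $\infty$ is a label. Therefore $H_c^*(Y(S))$ depends only on the homotopy type of $S$ relative to $\{0,\infty\}$.

**Step 4: two choices of $S$.** First take $S=\mathbb C\cup\{\infty\}$. For a point of $Y(S)$, put $J=\sum_s s\,\mathrm{pr}_{U_s}$, an invertible normal operator on $U$. Define
$$X_i=w_{i+1}|J|^{1/p}w_i^*\quad(0\le i\le p-2),\qquad X_{p-1}=J|J|^{1/p-1}w_{p-1}^*.\tag{12}$$
These matrices satisfy (10).

Conversely, given (10), take polar decompositions $X_i=u_i|X_i|$. Then $|X_{i+1}|=u_i|X_i|u_i^*$. We recover the data as $J=X_{p-1}\cdots X_0$ and $w_i=u_{i-1}\cdots u_0$. So (12) defines a bijection $Y(S)\to Y$.

This bijection is continuous by (11), since the labels are locally bounded. It is proper because $\|J\|=\|X_0\|^p$. Hence $Y(S)\cong Y$.

Next let $S'$ be the union of an interval $[0,\infty]$ and a sphere $\mathbb C\cup\{\infty\}$, glued only at $\infty$. The marked point $0$ is the end of the interval. A point of $Y(S')$ has its labels in $(0,\infty)\sqcup\mathbb C$.

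The labels in $(0,\infty)$ give, by (12), matrices $X_i$ with positive semidefinite product. The labels in $\mathbb C$ give a projection $\pi'$, an arbitrary normal operator on its image, and partial isometries $v_i=w_i\pi'$. The images under $w_i$ of the two parts of $U$ must be orthogonal, which is exactly the condition $X_iv_i=0$. As before, this is a continuous proper bijection. So $Y(S')\cong Z_{P'}(q)$.

Both $S$ and $S'$ are obtained from $[0,\infty]$ by attaching one $2$-cell. The attaching maps are homotopic, because the interval is contractible. So $S\simeq S'$ relative to $[0,\infty]$ [Ha, Proposition 0.18]. Step 3 now gives $b(Y)=b(Z_{P'}(q))$. ∎

## 7. Proofs of Theorems A and C

Let $P(m)$ be the set of all orthogonal projections of $\mathbb C^m$. Then $\alpha=\beta=1$ and $Z_P(m)=\bigsqcup_dZ_{m,d}$. Proposition 6.1, inequality (4) and Proposition 5.1 give
$$\sum_dB_{m,d}(1,1)\le\sum_db(Z_{m,d})\le\sum_dT_{m,d}(1,1)\le\sum_dB_{m,d}(1,1).$$
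The last two inequalities hold for each $d$ and coefficient by coefficient. They are therefore equalities in that stronger sense:
$$T_{m,d}=B_{m,d},\qquad\sum_i\dim H^i_c(Z_{m,d};k)\,t^i=t^{2d}B_{m,d}(t^{-1},t^2).\tag{13}$$

**Proof of Theorem A.** Write $(\lambda_\emptyset,\lambda_{\{1\}},\lambda_{\{2\}},\lambda_{\{1,2\}})=(a,b,c,d)$. Over $Z_{m,d}$, form the bundle of flags of type $(a,b,c)$ in $U^\perp$. Then $\Theta_\lambda$ is the one-point compactification of an oriented vector bundle of rank $b^2+c^2$ over this flag bundle. The Thom isomorphism, the Leray–Hirsch theorem, (13) and Theorem B give the Poincaré polynomial.

At $t=1$ the polynomial equals $\Phi_m(3,1)$. Iterate (9), starting from $(\alpha_0,\beta_0)=(3,1)$. Then $\beta_i=2^{p^i-1}$, and $\tau_i=\alpha_i+\beta_i$ satisfies $\tau_{i+1}=\tau_i^p+(2^p-2)\beta_i^p$. This gives the product formula. ∎

**Proof of Theorem C.** If $\lambda_{\{1,2\}}=m$, then $Q_\lambda=\mathcal N_m$ and $\Theta_\lambda=Z_{m,m}^+$. So part 1 follows from (3) and (13).

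The cofixed space is free over $\mathbb Z_{(p)}$. Its minimal free resolution therefore reduces modulo $p$ to that of $S_m$. So part 2 is the equality $T_{m,m}=B_{m,m}$.

For part 3, the $q$-binomial theorem gives $\nabla_\sigma(1)=0$ for $\sigma>0$. Modulo $z^p-1$ we have $L_{m,j}\equiv L^j$, where $L=\prod_{l=1}^{p-1}(1+uz^l)$. Hence (2) gives
$$B_{m,m}\equiv\sum_{j=0}^qL^j\left(\frac{L-1}{u}\right)^{q-j}B_{q,j}(u,1)\pmod{z^p-1}.$$
The right side depends only on $q=\lfloor m/p\rfloor$. ∎

**Examples.** For $m=p=2$, Theorem A gives
$$1+2t+2t^2+4t^3+5t^4+3t^5+t^6.$$
For $p=2$, the recursion (2) gives
$$B_{4,4}=(1+uz)(1+uz^3)(1+z^2+uz^2)+z(1+z^2)(1+uz^3)+z^6,$$
$$B_{5,5}=(1+uz^3)(1+uz^5)(1+z^2+uz^2)+z^3(1+z^2)(1+uz^5)+z^{10}.$$
These agree with the two machine-computed Betti tables in the introduction of [Pe].

## References

[AGG] A. Adem, J. M. Gómez, S. Gritschacher, *A stable splitting for spaces of commuting elements in unitary groups*, arXiv:2404.09229.

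[Ba] T. Baird, *Cohomology of the space of commuting n-tuples in a compact Lie group*, Algebr. Geom. Topol. 7 (2007), 737–754.

[BJS] T. Baird, L. Jeffrey, P. Selick, *The space of commuting n-tuples in SU(2)*, arXiv:0911.4953.

[Cr] M. C. Crabb, *Spaces of commuting elements in SU(2)*, Proc. Edinb. Math. Soc. 54 (2011).

[Fl] E. E. Floyd, *On periodic maps and the Euler characteristics of associated spaces*, Trans. Amer. Math. Soc. 72 (1952).

[Gr] S. Gritschacher, *The equivariant cohomology ring of the representation variety $\mathrm{Hom}(\mathbb Z^2,\mathrm{GL}_n(\mathbb C))$*, arXiv:2601.00683.

[GH] S. Gritschacher, C. Hone, *Torsion primes for spaces of commuting elements in Lie groups*, arXiv:2608.21191.

[Ha] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[KT] D. Kishimoto, M. Takeda, *Torsion in the space of commuting elements in a Lie group*, arXiv:2103.11662.

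[LT] D. Laksov, A. Thorup, *A determinantal formula for the exterior powers of the polynomial ring*, Indiana Univ. Math. J. 56 (2007).

[Mc] M. C. McCord, *Singular homology groups and homotopy groups of finite topological spaces*, Duke Math. J. 33 (1966).

[Mi] H. Miller, *Stable splittings of Stiefel manifolds*, Topology 24 (1985).

[Pe] A. Pevzner, *Symmetric group fixed quotients of polynomial rings*, arXiv:2301.13377.

[Pr] S. Priddy, *Koszul resolutions*, Trans. Amer. Math. Soc. 152 (1970).

[PS] A. Pettet, J. Souto, *Commuting tuples in reductive groups and their maximal compact subgroups*, Geom. Topol. 17 (2013).

[RS] D. Ramras, M. Stafa, *Hilbert–Poincaré series for spaces of commuting elements in Lie groups*, Math. Z. 292 (2019).

[RW] S. Riche, G. Williamson, *Smith–Treumann theory and the linkage principle*, Publ. Math. IHÉS 136 (2022).

[Se] G. Segal, *K-homology theory and algebraic K-theory*, in Lecture Notes in Math. 575, Springer, 1977.

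[Syz] *Syzygies of the transfer ideal of the symmetric group*, arXiv:2604.27341.
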